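\documentclass[a4paper,10pt]{amsart}

\usepackage{hyperref,amssymb,enumerate,multirow}

\title{The Turing degrees of AIXI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Per}{\mathcal{E}}
\newcommand{\His}{\mathcal{H}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\var}{\varepsilon}
\newcommand{\zj}{\mathbf{0}'}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\equivT}{\equiv_{\mathrm{T}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{abstract}
We determine the degrees of unsolvability of AIXI, the agent that maximizes
expected discounted reward with respect to a universal mixture of
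environments. This closes the gap between the $\Sigma^0_1$ lower bound and the
$\Delta^0_3$ upper bound of Leike and Hutter. When ties are broken in a fixed
order, the degrees of AIXI, as the mixture varies, are exactly those above
$\zj$ and computably enumerable in $\zj$. For some mixtures AIXI is unique and
limit computable, while for others no way of breaking ties makes it limit
computable. Approximate optimality does not depend on the mixture in this way:
for every universal mixture and every $0<\var<1$, an oracle computes an
$\var$-optimal policy if and only if it computes the halting problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Hutter's agent AIXI \cite{Hut05} is a standard mathematical model of optimal
behavior in an unknown environment. It forms a Bayesian mixture $\xi$ of all
lower semicomputable environments and, after each history, takes an action of
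maximal expected future reward under $\xi$. These expectations can only be
approximated from below, and AIXI is not computable. In this paper we find out
exactly how incomputable it is.

The definition of AIXI leaves two things unspecified. One is the mixture, or
equivalently the reference universal machine. The other is the choice among
actions of equal value. A complete answer must therefore say which bounds hold
for all mixtures and which degrees occur for particular ones. Throughout, the
horizon is infinite and we use the value function of \cite{Lei16,LH18}, called
\emph{recursive} in \cite{LH15a}. Precise conventions are in
Section~\ref{sec:notation}.\smallskip

The closest earlier work is by Leike and Hutter \cite{LH15a,LH18} (see also
\cite[Chapter 6]{Lei16}). They proved that every universal mixture has a
$\Delta^0_3$ optimal policy and $\Delta^0_2$ $\var$-optimal policies, and that
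it has no computable optimal policy. For a specially chosen reference machine
they proved $\Sigma^0_1$-hardness. Their lower bounds at the second level of
the arithmetical hierarchy, which underlie their statement that AIXI is not
limit computable, concern specially constructed environments rather than
universal mixtures. For AIXI itself this leaves the gap between $\Sigma^0_1$
and $\Delta^0_3$, which to our knowledge has remained open. Does AIXI always
solve the halting problem? Can it be limit computable? Can it fail to be limit
computable however ties are broken?\smallskip

We answer all three questions positively. Our starting point is the analysis
of nearest points by Gherardi, Marcone and Pauly \cite{GMP}. They turn the
number of times an event occurs into a semicomputable distance, so that
choosing the nearer of two points selects an event that occurs infinitely
often. By encoding infinitely many choices at once they reach the jump of Weak
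K\"onig's Lemma, the level of the Bolzano--Weierstra\ss\ Theorem \cite{BGM}.
They also show that approximate minimization is strictly easier. We apply their
encoding to the values of actions instead of distances.

Universality creates two difficulties that have no counterpart for nearest
points. First, a universal mixture has values and ties of its own, which
interfere with the coding. We show that all unwanted ties can be removed by
adding a single environment. Second, a lower bound for \emph{all} mixtures
cannot be obtained by prescribing the values. We show instead that a nearly
optimal policy always reveals how long one has to wait for certain
approximations to $\xi$.\smallskip

\begin{table}[ht]
\begin{tabular}{|c|c|l|c|}
\hline
\textbf{Policies} & \textbf{Mixture} & \textbf{Result} & \textbf{Reference}\\
\hline\hline
\multirow{4}*{Exact}
 & every & each one computes $\zj$ & \ref{thm:hard}\\
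\cline{2-4}
 & every & each degree PA over $\zj$ computes one & \ref{prop:upper}\\
\cline{2-4}
 & some & there is only one, of degree $\zj$ & \ref{cor:extremes}\\
\cline{2-4}
 & some & each one is PA over $\zj$ & \ref{cor:extremes}\\
\hline
Exact, fixed & every & degree above and c.e.\ in $\zj$ & \ref{cor:degrees}\\
\cline{2-4}
tie-breaking & some & any prescribed degree of this kind & \ref{cor:degrees}\\
\hline
Approx. & every & the least degree is $\zj$ & \ref{cor:approx}\\
\hline
\end{tabular}\medskip
\caption{The complexity of optimal and of $\var$-optimal policies
($0<\var<1$) for universal mixtures.\label{table}}
\end{table}

The results are collected in Table~\ref{table}. In particular the $\Delta^0_3$
upper bound is attained, since AIXI can have degree $\mathbf{0}''$. Yet the
best lower bound valid for all mixtures is exactly $\zj$.
Theorem~\ref{thm:spectra} describes all the sets of oracles that can arise.

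We borrow two further devices. Making a mixture indifferent by averaging over
actions comes from the indifference prior of \cite{LH15b}. Rewarding an agent
for departing from an anticipated behavior is the idea behind the
incomputability proof in \cite{LH15a}. An analogous completeness theorem for a
different optimization problem, finding strings of maximal prefix-free
complexity, is in \cite{KMS}.\medskip

Section~\ref{sec:notation} fixes the terminology. Section~\ref{sec:ties}
proves the theorem on removing ties. Sections~\ref{sec:exact}
and~\ref{sec:approx} treat exactly and approximately optimal policies, and
Section~\ref{sec:degrees} combines them to classify the degrees of AIXI.

\section{Agents and environments: notation and terminology}\label{sec:notation}

We follow \cite{Lei16}, except that it is convenient not to normalize values.
For computability theory we refer to \cite{DH}.

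\subsection{Environments}

Fix a finite set of \emph{actions} $\Act=\{0,\dots,|\Act|-1\}$ with
$|\Act|\geq2$ and a finite set $\Per$ of \emph{percepts}. Each percept $e$ has
a rational \emph{reward} $r(e)\in[0,1]$, and there are percepts $e_0,e_1$ with
rewards $0$ and $1$. The set of \emph{histories} is
$\His=(\Act\times\Per)^*$. We write $\lambda$ for the empty history, $|h|$ for
the number of action-percept pairs in $h$, and $h\sqsubset x$ if $h$ is a
proper prefix of $x$.

\begin{definition}
A \emph{semimeasure} is a function $\nu:\His\to[0,\infty)$ such that
$\nu(h)\geq\sum_{e}\nu(hae)$ for all $h$ and $a$. It is an \emph{environment}
if $\nu(\lambda)\leq1$. It is \emph{lower semicomputable} (l.s.c.) if the
reals $\nu(h)$ are uniformly left-c.e.

Let $(\nu_i)_i$ be an effective enumeration of the l.s.c.\ environments. A
\emph{universal mixture} is an environment $\xi=\sum_i w_i\nu_i$, where the
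$w_i>0$ are uniformly left-c.e.\ and $\sum_iw_i\leq1$.
\end{definition}

Thus $\nu(h)$ is the probability of the percepts of $h$ given its actions. A
universal mixture $\xi$ is \emph{dominant}: for every l.s.c.\ environment
$\nu$ there is $c>0$ with $\xi\geq c\nu$. In particular $\xi$ is everywhere
positive. For the relation between mixtures and universal machines see
\cite{Hut05,WSH}. The following observation, used in \cite{LH15b}, is
immediate from the definition.

\begin{fact}\label{fact:mix}
If $\xi_0$ is a universal mixture, $\rho$ is an l.s.c.\ environment and
$0<q<1$ is rational, then $q\xi_0+(1-q)\rho$ is a universal mixture.
\end{fact}

\begin{fact}\label{fact:approx}
Every l.s.c.\ semimeasure $u$ is the limit of a computable nondecreasing
sequence of rational semimeasures with finite support.
\end{fact}
\begin{proof}
Take nondecreasing, finitely supported, rational approximations $u'_s$ to $u$
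from below. Define
$u_s(h)=\max\{u'_s(h),\max_a\sum_eu_s(hae)\}$ by backward induction, starting
from $0$ beyond the support of $u'_s$. Then $u'_s\leq u_s\leq u$.
\end{proof}

\subsection{Values and policies}

Fix a computable sequence $(\gamma_t)_{t\geq1}$ of positive rationals with a
finite computable sum, the \emph{discount}. Geometric discounting with
rational base and $\gamma_t=t^{-2}$ are examples. Put
$G_t=\sum_{k>t}\gamma_k$. After rescaling we may assume $G_0\leq1$. If $x$ is
a nonempty history with last percept $e$, let $g(x)=\gamma_{|x|}\,r(e)$.

A \emph{policy} is a map $\pi:\His\to\Act$. Let $D(\pi,h)$ be the set of all
$x\sqsupset h$ in which every action after $h$ is the one prescribed by $\pi$.
For $f:\His\to[0,\infty)$, either a semimeasure or bounded by one, put
\begin{gather*}
V^\pi_f(h)=\sum_{x\in D(\pi,h)}g(x)f(x),\\
Q_f(h,a)=\sup_{\pi(h)=a}V^\pi_f(h),\qquad W_f(h)=\max_aQ_f(h,a).
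\end{gather*}
Let $\Opt_f(h)$ be the set of actions attaining the last maximum. We have the
usual recursion
$$Q_f(h,a)=\sum_e\big(g(hae)f(hae)+W_f(hae)\big).$$
A policy that plays $a$ at $h$ and an action of $\Opt_f(y)$ at every
$y\sqsupset h$ attains $Q_f(h,a)$. If $f$ is a semimeasure, the members of
$D(\pi,h)$ of any fixed length have total mass at most $f(h)$, so that
$W_f(h)\leq G_{|h|}f(h)$. The values in \cite{Lei16} are ours divided by
$G_{|h|}f(h)$.

\begin{definition}
Let $\xi$ be an environment. A policy $\pi$ is \emph{optimal} if
$\pi(h)\in\Opt_\xi(h)$ for all $h$. It is \emph{$\var$-optimal} if
$W_\xi(h)-V^\pi_\xi(h)\leq\var\,G_{|h|}\,\xi(h)$ for all $h$. We write
$\pi_\xi$ for the optimal policy $h\mapsto\min\Opt_\xi(h)$.
\end{definition}

An \emph{AIXI} is an optimal policy for a universal mixture.

\subsection{Some Turing degrees}

The limit computable functions are those computable from the halting problem
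$\emptyset'$, whose degree is $\zj$. A degree is \emph{PA over $\zj$} if it
computes a member of every nonempty $\Pi^0_1(\emptyset')$ subclass of Cantor
space. Equivalently, it computes some $p:\IN\to\{0,1\}$ such that
$p(n)\neq\Phi_n^{\emptyset'}(n)$ whenever the right-hand side converges. Such
a degree is strictly above $\zj$.

A \emph{choice sequence} is a sequence $S=(S_n)_n$ of nonempty subsets of
$\Act$ such that the relation $a\in S_n$ is $\Pi^0_2$. A \emph{selector} for
$S$ is a function $p$ with $p(n)\in S_n$ for all $n$.

\section{Removing ties}\label{sec:ties}

We will need to switch off some decisions. So fix a computable assignment of a
nonempty set of \emph{allowed} actions to each history, and let $\His'$ be the
set of histories that use only allowed actions. All the notions above make
sense on $\His'$. In this section all histories belong to $\His'$ and all
actions are allowed.

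\begin{theorem}\label{thm:ties}
Let $u$ be an l.s.c.\ semimeasure on $\His'$ with $u(\lambda)\leq1/4$. There
is an l.s.c.\ semimeasure $\nu$ on $\His'$ with $\nu(\lambda)\leq17$ such that
$\Opt_{u+\nu}(h)$ is a singleton for every $h$.
\end{theorem}

The proof is a finite injury construction. At each history we keep one action
ahead of the others by a positive margin. When another action catches up, we
amplify its recent gains so that it takes the lead. The difficulty is that
each amplification is a new gain as seen from shorter histories, so that the
total mass could grow without bound. We therefore amplify only gains made in
the near future, in such a way that just two rounds of amplification
accumulate at any history. Gains in the far future are paid for by immediate
rewards, and an auxiliary semimeasure keeps the total of these payments small.

\subsection{The construction}

Let $J=|\Act\times\Per|$ and $\beta_t=(2|\Per|)^{-t}$. Fix computable positive
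rationals $\eta_h$ with $\sum_h\eta_h\leq1/4$. For each $h$ put
$$\delta_h=\frac{\eta_h^2\,\gamma_{|h|+1}}{96},\qquad
L_h=\left\lceil\frac{2\cdot17^2J}{\eta_h\delta_h}\right\rceil,$$
and compute integers $|h|+1=d_0<d_1<\dots<d_{L_h}$, depending on $h$, with
\begin{equation}\label{eq:depths}
17J^{d_i}G_{d_{i+1}}<\delta_h/2\qquad(i<L_h).
\end{equation}
Let $T_0=0$ and $T_1=1$. Choose $T_{k+2}>T_{k+1}$ larger than $d_{L_h}$ for
every $h$ with $T_k\leq|h|<T_{k+1}$. These histories $h$ form \emph{block
$k$}. For $h$ in block $k$, a history $x\sqsupset h$ is \emph{near} if
$|x|<T_{k+2}$ and \emph{far} otherwise.

Let $(u_s)_s$ be as in Fact~\ref{fact:approx}, and let $u_{-1}=0$. We build
semimeasures $\sigma_h$ and $p_h$, for every $h$, and a function $z$. All of
them start at $0$ and never decrease. At each stage they are rational and have
finite support, and only finitely many are nonzero. The current values of $v$
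and $f$ are defined by
$$v=u_s+\sum_h(\sigma_h+p_h),\qquad f=v+z.$$
To \emph{pay $m$ for $a$ at $h$} means to add $m$ to $p_h(x)$ for every
$x\sqsubseteq hae_1$. This keeps $p_h$ a semimeasure.

There are requirements $R_x$ and $N_h$, for all histories $x$ and $h$, listed
in the following order of priority. First come the $R_x$ with $x$ in block
$0$. Then, for $k=0,1,2,\dots$ in turn, come the $R_x$ with $x$ in block
$k+1$, followed by the $N_h$ with $h$ in block $k$, \emph{longer histories
first}.

Each $N_h$ is either \emph{idle}, as it is initially, or \emph{holding}. In
the second case it has a \emph{leader} $\ell_h$, which is an action, and a
rational \emph{margin} $\mu_h>0$. We say that
\begin{itemize}
\item $R_x$ requires attention if $z(x)<15v(x)-\beta_{|x|}/2$;
\item $N_h$ requires attention if it is idle, or if it is holding and
  $Q_f(h,a)>Q_f(h,\ell_h)-\mu_h/2$ for some $a\neq\ell_h$.
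\end{itemize}
These conditions are decidable, and some $N_h$ is always idle. Note that if
$N_h$ does not require attention, then $\Opt_f(h)=\{\ell_h\}$.

At stage $s\geq0$ we replace $u_{s-1}$ by $u_s$. Then the first requirement
that requires attention \emph{acts}, and all later $N_h$ become idle. There
are three cases.

\smallskip\noindent\emph{$R_x$ acts.} Set $z(x):=15v(x)$.

\smallskip\noindent\emph{An idle $N_h$ acts.} Choose $a\in\Opt_f(h)$ and pay
$m=\eta_h2^{-s-2}$ for $a$ at $h$. Now $N_h$ is holding, with $\ell_h=a$ and
$\mu_h=\gamma_{|h|+1}m$.

\smallskip\noindent\emph{A holding $N_h$ acts.} We call this a \emph{switch}.
Choose $a$ maximizing $Q_f(h,a)$ among the actions other than $\ell_h$. Choose
a policy $\pi$ with $\pi(h)=a$ and $\pi(y)\in\Opt_f(y)$ for all
$y\sqsupset h$. Let $f^\circ$ be the value of $f$ at the end of the previous
action of $N_h$, and let $\Delta=f-f^\circ$. Make the following changes, all
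computed from the values before the switch.
\begin{enumerate}[(i)]
\item For every near $x\in D(\pi,h)$ add $3\Delta(x)$ to $z(x)$. We say that
  $h$ \emph{boosts} $x$.
\item Pay $3\gamma_{|h|+1}^{-1}\sum g(x)\Delta(x)$ for $a$ at $h$, where the
  sum is over the far $x\in D(\pi,h)$.
\item Set $\sigma_h(x):=\eta_hv(x)$ for all $x\in D(\pi,h)$ and all
  $x\sqsubseteq h$.
\end{enumerate}
The leader becomes $a$ and the margin is unchanged. This completes the
construction.\smallskip

Step (iii) keeps $\sigma_h$ a semimeasure. Indeed, consider $y$ and an action
$b$, and the last switch at which some $\sigma_h(ybe)$ was set. That switch
also set $\sigma_h(y)$, together with all the $\sigma_h(ybe')$ that are ever
set. It used the semimeasure $\eta_hv$, and $\sigma_h(y)$ has not decreased
since. Hence $v$ is always a semimeasure. Clearly $\sigma_h\leq\eta_hv$ at all
times.

\subsection{The verification}

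\begin{lemma}\label{lem:lead}
At the end of each action of $N_h$ we have
$Q_f(h,\ell_h)\geq Q_f(h,b)+\mu_h$ for all $b\neq\ell_h$. A switch increases
the value of the new leader by more than $\mu_h$.
\end{lemma}
\begin{proof}
The first claim is clear when $N_h$ was idle. At a switch, with old leader
$\ell$, induction gives
\begin{align*}
V^\pi_\Delta(h)&\geq Q_f(h,a)-Q_{f^\circ}(h,a)\\
&>\big(Q_f(h,\ell)-\mu_h/2\big)-\big(Q_{f^\circ}(h,\ell)-\mu_h\big)\geq\mu_h/2.
\end{align*}
Steps (i) and (ii) together increase $V^\pi_f(h)$ by $3V^\pi_\Delta(h)$, so
$Q_f(h,a)$ increases by more than $3\mu_h/2$. The values of the other actions
at $h$ do not change. Before the switch none of them exceeded $Q_f(h,a)$ by as
much as $\mu_h/2$.
\end{proof}

\begin{lemma}\label{lem:boost}
At all times $z\leq15v$, and hence $f\leq16v$.
\end{lemma}
\begin{proof}
Let $x$ be in block $k$. Only histories of blocks $k-1$ and $k$ can boost $x$,
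and their requirements come after $R_x$. Consider the time since the last
action of $R_x$, or since the beginning if there was none. At the start of
this period $z(x)=15v(x)$ and all those requirements were idle. Let $U$ be the
increase of $v(x)$ during the period, and $B_j$ the total added to $z(x)$ by
boosts from block $j$.

Say that an increase of $f(x)$ is \emph{charged} to $h$ if it is part of
$\Delta(x)$ in a switch in which $h$ boosts $x$. Suppose this happens with $h$
in block $j$. Let $I$ be the interval between the previous action of $N_h$ and
this switch. Throughout $I$ the requirement $N_h$ is holding, so no earlier
requirement acts. Moreover the action following $h$ in $x$ is not the leader
of $h$ during $I$.

Let $h'$ be in block $j$ with $h\sqsubset h'\sqsubset x$. Then $N_{h'}$
precedes $N_h$ and does not require attention at the time of the switch. As
$x\in D(\pi,h)$, the action following $h'$ in $x$ is $\ell_{h'}$. The state of
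$N_{h'}$ is constant throughout $I$. So, when the increase took place, $h$ was
the longest proper prefix of $x$ in block $j$ whose leader $x$ did not follow.
This determines $h$. The successive intervals $I$ of $N_h$ are disjoint.
Therefore each increase is charged at most once to block $j$.

Next, no history $h''$ of a block $\leq j$ boosts $x$ during $I$. Otherwise
$N_{h''}$ would come after $N_h$, which together with $h''\sqsubset x$ forces
$h''\sqsubset h$. When $N_{h''}$ acts, $N_h$ does not require attention. So
the policy used by $N_{h''}$ plays $\ell_h$ at $h$, and $x$ is not boosted.

It follows that only increases of $v(x)$ are charged to block $k$, and that
only these and the boosts from block $k$ are charged to block $k-1$. Hence
$B_k\leq3U$ and $B_{k-1}\leq3(U+B_k)\leq12U$. So $z(x)$ has increased by at
most $15U$.
\end{proof}

The next lemma explains the role of $\sigma_h$. Although it is spread over
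many incompatible policies, its total value is bounded, because each addition
to it is made along a currently optimal policy.

\begin{lemma}\label{lem:far}
Suppose that $v(\lambda)\leq1$ just before the action at each stage $\leq s$.
Then at the end of stage $s$, for every $h$,
$$\sum_{x\sqsupset h\text{ far}}g(x)\sigma_h(x)\leq\delta_h.$$
\end{lemma}
\begin{proof}
For $y\sqsupset h$ let $C(y)=\sum_{x\sqsupset y}g(x)\sigma_h(x)$, the sum
being over \emph{all} proper extensions of $y$. We claim that $C(y)\leq
W_f(y)$ at all times. A switch of $N_h$ changes $C(y)$ only if $y\in
D(\pi,h)$. In that case it changes $\sigma_h$ above $y$ only on $D(\pi,y)$,
and at least the same amounts are added to $f$. Since $V^\pi_f(y)=W_f(y)$
before the switch, $W_f(y)$ increases at least as much as $C(y)$. At all other
times $C(y)$ is constant and $W_f(y)$ does not decrease. This proves the
claim.

From now on $\sigma_h$ and $C$ denote the values at the end of stage $s$. If
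$C(y)>0$, consider the last switch of $N_h$ with $y\in D(\pi,h)$. Let $\bar f$
and $\bar v$ be the values of $f$ and $v$ just before it. By the claim and
Lemma~\ref{lem:boost},
\begin{equation}\label{eq:C}
C(y)\leq W_{\bar f}(y)+\eta_hV^\pi_{\bar v}(y)
=V^\pi_{\bar f}(y)+\eta_hV^\pi_{\bar v}(y)\leq17\,V^\pi_{\bar v}(y).
\end{equation}
We have $\sigma_h\geq\eta_h\bar v$ on $D(\pi,y)$, and $\bar v(y)\leq1$. So for
every $d'>|y|$,
\begin{equation}\label{eq:V}
V^\pi_{\bar v}(y)\leq\eta_h^{-1}
\sum_{x\sqsupset y,\ |x|\leq d'}g(x)\sigma_h(x)+G_{d'}.
\end{equation}

For $d>|h|$ let $Z(d)$ be the sum of $g(x)\sigma_h(x)$ over all $x\sqsupset h$
with $|x|>d$. This is the sum of $C(y)$ over the at most $J^d$ histories
$y\sqsupset h$ of length $d$. By \eqref{eq:C} we have $Z(d_0)\leq17J$. Summing
\eqref{eq:C} and \eqref{eq:V} over $y$, and using \eqref{eq:depths}, we obtain
$$Z(d_i)\leq17\eta_h^{-1}\big(Z(d_i)-Z(d_{i+1})\big)+\delta_h/2\qquad(i<L_h).$$
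As $Z$ is nonincreasing and nonnegative, some $i<L_h$ satisfies
$Z(d_i)-Z(d_{i+1})\leq17J/L_h$. By the choice of $L_h$ we get
$Z(d_{L_h})\leq Z(d_i)\leq\delta_h$. Every far $x$ has length greater than
$d_{L_h}$.
\end{proof}

\begin{lemma}\label{lem:mass}
At all times $p_h(\lambda)\leq\eta_h$ for every $h$, and $v(\lambda)\leq1$.
\end{lemma}
\begin{proof}
The first assertion implies the second, since it gives
$v(\lambda)\leq1/4+v(\lambda)/4+1/4$. We prove it by induction on the stage,
so that Lemma~\ref{lem:far} is available.

The payments made by $N_h$ when idle total at most $\eta_h/2$. Now fix a far
$x$ and consider the switches of $N_h$ with $x\in D(\pi,h)$. The corresponding
numbers $\Delta(x)$ are the increases of $f(x)$ over disjoint intervals. Their
sum is therefore at most the value of $f(x)$ just before the last of these
switches. By Lemma~\ref{lem:boost} and step (iii), this is at most
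$16\sigma_h(x)/\eta_h$. Hence the payments in step (ii) total at most
$$\frac{3}{\gamma_{|h|+1}}\cdot\frac{16}{\eta_h}\cdot\delta_h=\frac{\eta_h}{2}.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ties}]
Every requirement acts finitely often. Each action of $R_x$ increases $z(x)$
by more than $\beta_{|x|}/2$, and $z(x)\leq15$. For $N_h$ we argue by
induction on the priority. After the earlier requirements have stopped acting,
$N_h$ acts at most once as an idle requirement, and then its margin is fixed.
Each later action increases some $Q_f(h,a)$ by more than this margin, by
Lemma~\ref{lem:lead}, while $Q_f(h,a)\leq16$. It follows that each requirement
requires attention only finitely often.

Let $v,z,f,\sigma_h,p_h$ now denote the limits. The values $Q_f(h,a)$ are the
limits of their approximations, by monotone convergence. So the final leader
of $h$ is ahead of every other action by at least half the final margin, and
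$\Opt_f(h)$ is a singleton. Moreover
$$15v(x)-\beta_{|x|}/2\leq z(x)\leq15v(x).$$
Put $\beta(x)=\beta_{|x|}$. Since $\beta_t/2=|\Per|\beta_{t+1}$, we have
\begin{align*}
(z+\beta)(h)&\geq15v(h)+\beta_{|h|}/2\\
&\geq\sum_e\big(15v(hae)+\beta_{|h|+1}\big)\geq\sum_e(z+\beta)(hae).
\end{align*}
Therefore
$$\nu=\sum_h(\sigma_h+p_h)+z+\beta$$
is an l.s.c.\ semimeasure with $\nu(\lambda)\leq17$, and $u+\nu=f+\beta$.
Finally $V^\pi_\beta(h)$ does not depend on $\pi$, because $\beta(x)$ depends
only on $|x|$. Thus $\Opt_{u+\nu}(h)=\Opt_f(h)$.
\end{proof}

\section{Exactly optimal policies}\label{sec:exact}

The upper bound has the same two steps as that for exact projections in
\cite[Section 4]{GMP}: a limit gives the values, and a compactness argument
chooses among the optimal actions.

\begin{proposition}\label{prop:upper}
Let $\xi$ be an l.s.c.\ environment.
\begin{enumerate}
\item $(\Opt_\xi(h))_{h\in\His}$ is a choice sequence.
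\item Every degree PA over $\zj$ computes an optimal policy.
\item There is an $\emptyset'$-computable procedure that, on each $h$ for
  which $\Opt_\xi(h)$ is a singleton, returns its element.
\end{enumerate}
\end{proposition}
\begin{proof}
By Fact~\ref{fact:approx} the reals $Q_\xi(h,a)$ are uniformly left-c.e., and
hence uniformly $\emptyset'$-computable. So the relation $a\notin\Opt_\xi(h)$
is c.e.\ in $\emptyset'$. This gives (1), and it shows that the optimal
policies form a nonempty $\Pi^0_1(\emptyset')$ subclass of $\Act^\His$, which
gives (2). For (3), wait until all actions but one have been excluded.
\end{proof}

The next lemma is the encoding of \cite[\S4.1]{GMP} in the form that we need.

\begin{lemma}\label{lem:code}
For every choice sequence $S$ there are uniformly left-c.e.\ reals
$\alpha_{n,a}\in[0,1]$ such that $\alpha_{n,a}=1$ if and only if $a\in S_n$.
\end{lemma}
\begin{proof}
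There is a computable relation $P$ such that $a\in S_n$ if and only if
$P(n,a,s)$ holds for infinitely many $s$. If it holds for exactly
$k\leq\infty$ values of $s$, let $\alpha_{n,a}=\sum_{i=1}^k2^{-i}$.
\end{proof}

We can now give a universal mixture any prescribed ties, and no others. Let
$h_n=(0e_0)^n0e_1$. None of these histories is a prefix of another.

\begin{theorem}\label{thm:realize}
For every choice sequence $S$ there is a universal mixture $\xi$ such that
$\Opt_\xi(h_n)=S_n$ for all $n$, and $\Opt_\xi(h)$ is a singleton for every
other history $h$.
\end{theorem}
\begin{proof}
Let $\xi_0$ be any universal mixture. For $j\in\Act$ define
$\tau_j:\His\to\His$ as follows. If $x$ properly extends some $h_n$, add $j$
modulo $|\Act|$ to the action that follows $h_n$ in $x$. Otherwise leave $x$
unchanged. Each $\xi_0\circ\tau_j$ is an l.s.c.\ environment, and
$$\xi_1=\frac1{8|\Act|}\sum_{j\in\Act}\xi_0\circ\tau_j$$
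is invariant under all $\tau_j$.

Take $\alpha_{n,a}$ from Lemma~\ref{lem:code}. Let $\kappa_n$ be the
environment with value $1$ on the prefixes of $h_n$, value $\alpha_{n,a}$ at
$h_nae_1$, and value $0$ elsewhere. Put $\kappa=\sum_n2^{-n-4}\kappa_n$.
Define $\kappa^*$ in the same way with every $\alpha_{n,a}$ replaced by $1$.
Both are l.s.c., and $\kappa^*$ is invariant under all $\tau_j$.

Allow only the action $0$ at the histories $h_n$, and all actions elsewhere.
For every $x$ exactly one history of the form $\tau_j(x)$ lies in the
resulting set $\His'$. Call it $\bar x$. Let $u$ be the restriction of
$\xi_1+\kappa^*$ to $\His'$, so that $u(\lambda)\leq1/4$, and let $\nu$ be
given by Theorem~\ref{thm:ties}. Then $\bar\nu(x)=\nu(\bar x)$ is an l.s.c.\
semimeasure on $\His$. Put
$$\varphi^*=\xi_1+\kappa^*+\bar\nu,\qquad\varphi=\xi_1+\kappa+\bar\nu.$$

Since $\varphi^*(x)=(u+\nu)(\bar x)$, the value $Q_{\varphi^*}(h_n,a)$ does
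not depend on $a$. At every other $h$ we have
$Q_{\varphi^*}(h,a)=Q_{u+\nu}(\bar h,a)$, so $\Opt_{\varphi^*}(h)$ is a
singleton.

The functions $\varphi$ and $\varphi^*$ differ only at the histories
$h_nae_1$. Hence
$$Q_\varphi(h_n,a)=Q_{\varphi^*}(h_n,a)
-\gamma_{|h_n|+1}\,2^{-n-4}\,(1-\alpha_{n,a}).$$
As $S_n$ is nonempty, this gives $\Opt_\varphi(h_n)=S_n$.

At every other $h$ we claim that $Q_\varphi(h,a)=Q_{\varphi^*}(h,a)$. This is
clear if $h$ extends some $h_n$. Otherwise, by invariance, the supremum
defining $Q_{\varphi^*}(h,a)$ can be restricted to policies that play an
element of $S_n$ at each $h_n$. These policies have the same value for
$\varphi$ as for $\varphi^*$. Since $\varphi\leq\varphi^*$, the claim follows.

Finally let $\xi=\varphi/36$, which has the same optimal actions as $\varphi$.
Separating the term $j=0$ of $\xi_1$, we can write $\xi=q\xi_0+\rho$. Here
$q=1/(288|\Act|)$, and $\rho$ is an l.s.c.\ semimeasure with
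$\rho(\lambda)\leq1/2\leq1-q$. By Fact~\ref{fact:mix}, $\xi$ is a universal
mixture.
\end{proof}

\section{Approximately optimal policies}\label{sec:approx}

Tolerating an error makes ties harmless. It does not, however, bring the
complexity below the halting problem. The next theorem uses only dominance,
and so it applies to every choice of the reference machine. The restriction
$\var<1$ is necessary, as every policy is $1$-optimal.

\begin{theorem}\label{thm:hard}
Let $\xi$ be a dominant l.s.c.\ environment and let $0\leq\var<1$. If a policy
$\pi$ satisfies
\begin{equation}\label{eq:greedy}
W_\xi(h)-Q_\xi(h,\pi(h))\leq\var\,G_{|h|}\,\xi(h)\qquad\text{for all }h,
\end{equation}
then $\emptyset'\leqT\pi$. In particular this holds for every optimal and
every $\var$-optimal policy.
\end{theorem}

Fix $\xi$, $\var$ and $\pi$ as in the statement. We will find a family of
histories on which every departure of $\pi$ from the action $0$ is eventually
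certified by the approximations to $\xi$. When a number enters $\emptyset'$,
we force a departure that has not yet been certified.

Choose a rational $0<\eta<1/2$ so small that $\theta=(1-\eta)/(1+\eta)$
satisfies
\begin{equation}\label{eq:eta}
(1-\eta)\theta-(1-\theta)-\eta>\var.
\end{equation}
Compute $0=t_0<t_1<\cdots$ with $G_{t_{k+1}}<\eta G_{t_k}$. The times
$t_k+1,\dots,t_{k+1}$ form an \emph{epoch}. A \emph{checkpoint} is a history
of some length $t_k$ such that, within each epoch, the percepts are all $e_1$
or all $e_0$. In the first case the epoch is \emph{paying}. A \emph{successor}
of a checkpoint is a checkpoint that extends it by one epoch. We call a
successor paying if that epoch is paying, and we say that it \emph{begins
with} the first action of that epoch.

\begin{lemma}\label{lem:epoch}
Let $y$ be a checkpoint and let $a\neq b$ be actions. Suppose that
$\xi(y')\geq\theta\xi(y)$ holds for some paying successor $y'$ beginning with
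$a$, and for all non-paying successors $y'$ beginning with $b$. Then
$\pi(y)\neq b$.
\end{lemma}
\begin{proof}
Let $G=G_{|y|}$. The next epoch carries at least $(1-\eta)G$ of the discount.
Playing the actions of the given paying successor shows that
$Q_\xi(y,a)\geq(1-\eta)\theta\,G\xi(y)$.

Take any policy that plays $b$ at $y$. Feeding it the percept $e_0$ throughout
the epoch produces a non-paying successor beginning with $b$. So at each time
of the epoch, mass at least $\theta\xi(y)$ out of at most $\xi(y)$ receives
reward $0$. The later epochs contribute at most $\eta G\xi(y)$. Hence
$Q_\xi(y,b)\leq(1-\theta+\eta)\,G\xi(y)$. Now apply \eqref{eq:eta} and
\eqref{eq:greedy}.
\end{proof}

Let $\rho$ be the following computable environment. An epoch whose first
action is $0$ has only percepts $e_1$ with probability $1-\eta$, and only
percepts $e_0$ with probability $\eta$. For any other first action the two
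probabilities are exchanged. On checkpoints put $d(y)=\xi(y)/\rho(y)$. By
dominance, $q=\inf_yd(y)$ is positive. Fix a checkpoint $y^*$ and rationals
$c_0,c_1$ with
$$d(y^*)\leq c_0<c_1\leq(1+\eta)q.$$
The set $R$ of checkpoints $y$ with $d(y)>c_1$ is c.e. Let $(R_s)_s$ be a
computable enumeration of it.

\begin{lemma}\label{lem:cert}
If $y$ is a checkpoint and $\pi(y)\neq0$, then $y\in R$.
\end{lemma}
\begin{proof}
Suppose $y\notin R$, so that $\xi(y)\leq(1+\eta)q\rho(y)$. Let $y'$ be a
paying successor beginning with $0$, or a non-paying successor beginning with
another action. Then $\xi(y')\geq q\rho(y')=q(1-\eta)\rho(y)\geq\theta\xi(y)$.
Lemma~\ref{lem:epoch} excludes every action other than $0$.
\end{proof}

Write $B(y,L)$ for the finite set of checkpoints that extend $y$ by at most
$L$ epochs, including $y$ itself.

\begin{lemma}\label{lem:quiet}
There is a computable function $N$ such that for every $L$ some
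$y\in B(y^*,N(L))$ satisfies $B(y,L)\cap R=\emptyset$.
\end{lemma}
\begin{proof}
Put $\delta=\eta^L(c_1-c_0)$. Suppose that $d(y)\leq c_0$ and that
$y'\in B(y,L)\cap R$. Consider the checkpoints that extend $y$ and have the
same sequence of actions as $y'$. Their conditional $\rho$-probabilities given
$y$ sum to $1$, and each is at least $\eta^L$. Since $\xi$ is a semimeasure,
the corresponding average of $d$ is at most $d(y)$. As $d(y')>d(y)+c_1-c_0$,
one of these checkpoints, say $y''$, satisfies $d(y'')\leq d(y)-\delta$.

Starting from $y^*$, we can pass from $y$ to $y''$ at most $c_0/\delta$ times,
because $d$ is positive. So $N(L)=L\lceil c_0/\delta\rceil$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We define uniformly l.s.c.\ environments $\chi_n$. If $n\notin\emptyset'$, let
$\chi_n=0$. If $n$ enters $\emptyset'$ at stage $s$, search for the first
$y_n\in B(y^*,N(n^2))$ such that
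\begin{equation}\label{eq:fresh}
B(y_n,n^2)\cap R_s=\emptyset.
\end{equation}
The search succeeds by Lemma~\ref{lem:quiet}. Let $\chi_n$ be the
deterministic environment that first produces the percepts of $y_n$, whatever
the actions. In each later epoch it produces only $e_1$ if the first action of
the epoch is $1$, and only $e_0$ otherwise. By dominance there is $c>0$ with
$\xi\geq c\sum_n2^{-n-1}\chi_n$.

We claim that for every sufficiently large $n\in\emptyset'$ there is
$y\in B(y_n,n^2)$ with $\pi(y)\neq0$. Let $y\sqsupseteq y_n$ be a checkpoint
with $\chi_n(y)=1$ and $\pi(y)=0$. By Lemma~\ref{lem:epoch}, with $a=1$ and
$b=0$, it has a successor $y'$ with $\chi_n(y')=1$ and
$\xi(y')<\theta\xi(y)$. If the claim fails for $n$, we can repeat this step
$n^2$ times starting from $y_n$. This gives $c\,2^{-n-1}\leq\theta^{n^2}$,
which holds for only finitely many $n$.

Now, given $n$ and the oracle $\pi$, find the least stage $s(n)$ such that
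$R_{s(n)}$ contains every $y\in B(y^*,N(n^2)+n^2)$ with $\pi(y)\neq0$. This
stage exists by Lemma~\ref{lem:cert}. Suppose that $n$ is sufficiently large
and enters $\emptyset'$ at stage $s$. The checkpoint provided by the claim is
not in $R_s$, by \eqref{eq:fresh}, so $s<s(n)$. Thus, apart from finitely many
exceptions, $n\in\emptyset'$ if and only if $n$ has entered $\emptyset'$ by
stage $s(n)$.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $\xi$ be a universal mixture and $0<\var<1$. An oracle computes an
$\var$-optimal policy for $\xi$ if and only if it computes $\emptyset'$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:hard}. The other is the upper bound of Leike
and Hutter, whose short proof we include. We may assume that $\var$ is
rational. With $\emptyset'$ we can find, for each $y$, an action $\pi(y)$ with
$$W_\xi(y)-Q_\xi(y,\pi(y))<\var\,2^{-|y|-1}G_{|y|}\,\xi(y).$$
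By the recursion for $Q_\xi$, the difference $W_\xi(h)-V^\pi_\xi(h)$ is the
sum of the left-hand sides over $y\in\{h\}\cup D(\pi,h)$. This sum is at most
$\var\,G_{|h|}\,\xi(h)$.
\end{proof}

\section{An application: the degrees of AIXI}\label{sec:degrees}

The \emph{spectrum} of a universal mixture is the set of oracles that compute
an optimal policy for it. The previous two sections determine all spectra.

\begin{theorem}\label{thm:spectra}
The spectra of universal mixtures are exactly the sets
$$\{X:\ \emptyset'\leqT X\text{ and $X$ computes a selector for }S\},$$
where $S$ ranges over the choice sequences.
\end{theorem}
\begin{proof}
Given $\xi$, take $S=(\Opt_\xi(h))_h$, which is a choice sequence by
Proposition~\ref{prop:upper}. Its selectors are the optimal policies, and they
all compute $\emptyset'$ by Theorem~\ref{thm:hard}.

Given $S$, take $\xi$ from Theorem~\ref{thm:realize}. An optimal policy $\pi$
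computes the selector $n\mapsto\pi(h_n)$, and it computes $\emptyset'$ by
Theorem~\ref{thm:hard}. Conversely, a selector provides optimal actions at the
histories $h_n$, and $\emptyset'$ provides them at all other histories by
Proposition~\ref{prop:upper}.(3).
\end{proof}

Both ends of the possible range are reached.

\begin{corollary}\label{cor:extremes}
\begin{enumerate}
\item Some universal mixture has a unique optimal policy, and this policy has
  degree $\zj$. In particular it is limit computable.
\item Some universal mixture has as its spectrum exactly the oracles of degree
  PA over $\zj$. In particular none of its optimal policies is limit
  computable.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) apply Theorem~\ref{thm:realize} with $S_n=\{0\}$, and then
Proposition~\ref{prop:upper}.(3) and Theorem~\ref{thm:hard}. For (2) apply
Theorem~\ref{thm:spectra} to the sequence in which $S_n$ consists of those
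$a\in\{0,1\}$ such that $\Phi^{\emptyset'}_n(n)$ does not converge to $a$.
\end{proof}

Our last result concerns AIXI as a single function, with ties broken in a
fixed order as in \cite{LH15a}.

\begin{corollary}\label{cor:degrees}
A Turing degree is the degree of $\pi_\xi$ for some universal mixture $\xi$ if
and only if it is above $\zj$ and c.e.\ in $\zj$.
\end{corollary}
\begin{proof}
The policy $\pi_\xi$ is Turing equivalent to the set of pairs $(h,a)$ such
that $\Opt_\xi(h)$ has no element $\leq a$. This set is $\Sigma^0_2$ by
Proposition~\ref{prop:upper}, and it computes $\emptyset'$ by
Theorem~\ref{thm:hard}.

Conversely, let $B$ be a $\Sigma^0_2$ set with $\emptyset'\leqT B$. Put
$S_n=\{1\}$ if $n\in B$ and $S_n=\{0,1\}$ otherwise. This is a choice
sequence. For the mixture $\xi$ of Theorem~\ref{thm:realize}, the map
$n\mapsto\pi_\xi(h_n)$ is the characteristic function of $B$. The remaining
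values of $\pi_\xi$ are computable from $\emptyset'$ by
Proposition~\ref{prop:upper}.(3). Hence $\pi_\xi\equivT B$.
\end{proof}

\end{document}
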